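\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\newcommand{\triple}{{\bm{\tau}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Vexillary Loci, Pfaffians, Poles]{Vexillary Degeneracy Loci, Pfaffians, and Poles in Types B, C, and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pfaffian formulas of Anderson and Fulton for
vexillary degeneracy loci and double Schubert polynomials.  At a torus-fixed
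point each row of the Pfaffian is a rational function of one variable, and when
a rank condition fails there are too few poles for the rows to be independent.
One computation covers types B, C, and D.  It needs no resolution, no Gysin
formula, and no Pfaffian identity beyond row operations.
\end{abstract}

\maketitle

\section*{Introduction}

Pragacz \cite{P} discovered that the Schubert classes of a Grassmannian of
maximal isotropic subspaces are Pfaffians.  Kazarian \cite{K} found the version
for vector bundles, in which one isotropic subbundle is compared with an
isotropic flag.  Anderson and Fulton \cite{AF1} then allowed two flags.  They
singled out the \emph{vexillary} signed permutations, gave Pfaffian formulas for
their degeneracy loci, and identified these Pfaffians with the double Schubert
polynomials of Ikeda, Mihalcea, and Naruse \cite{IMN}.  Our purpose is to give a
simpler proof of their theorem.

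\smallskip

Here is the statement in type C.  Write $Q=1+Q_1+Q_2+\cdots$ and
$Q^*=1-Q_1+Q_2-\cdots$, and let $\Gamma$ be the graded ring generated by the
$Q_k$, subject to $Q\cdot Q^*=1$.  A {\bf triple} $\triple$ consists of positive
integers
\[
 k_1<\dots<k_s, \qquad p_1\geq\dots\geq p_s, \qquad q_1\geq\dots\geq q_s,
\]
such that
\[
 \tag{$*$} (p_i-p_{i+1})+(q_i-q_{i+1})\;\geq\; k_{i+1}-k_i .
\]
(Allowing equality includes the ``redundant'' triples of \cite{AF1}.)  Put
$r=k_s$.  For $1\leq k\leq r$, take the least $i$ with $k\leq k_i$, and set
\[
 \lambda_k=p_i+q_i-1+k_i-k, \qquad
 c(k)=Q\cdot\prod_{j<p_i}(1+x_j)\prod_{j<q_i}(1+y_j).
\]
Condition $(*)$ says that $\lambda_1>\dots>\lambda_r$.  The polynomial
$\mathbf{Q}_\triple$ in $\Gamma[x,y]$ is the Pfaffian of the alternating matrix
with entries
\[
 m_{kl}=c(k)_{\lambda_k}c(l)_{\lambda_l}
 +2\sum_{j=1}^{\lambda_l}(-1)^j c(k)_{\lambda_k+j}\,c(l)_{\lambda_l-j}
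 \qquad (k<l),
\]
bordered by a row and column with $m_{0l}=c(l)_{\lambda_l}$ when $r$ is odd.
The signed permutation $w(\triple)$ is the shortest $w$ such that
\begin{equation}\label{e.w}
 \#\{a\geq p_i \mid -w(a)\geq q_i\}=k_i \qquad (1\leq i\leq s).
\end{equation}
Its existence and uniqueness will come out of the proof.

For $i\geq1$, let $s_i$ act on $\Gamma[x,y]$ by exchanging $x_i$ and $x_{i+1}$,
and put $\alpha_i=x_i-x_{i+1}$.  Let $s_0$ act by $x_1\mapsto-x_1$ and
$Q\mapsto Q\cdot(1+x_1)/(1-x_1)$, and put $\alpha_0=-2x_1$.  Set
$\partial_i=(1-s_i)/\alpha_i$.  Let $\triple_m$ be the triple with $k_i=i$ and
$p_i=q_i=m+1-i$, for $1\leq i\leq m$.  An element $w$ of the group $W_m$ of
signed permutations can be written $w=w_\circ^{(m)}s_{i_1}\cdots s_{i_\ell}$,
where $w_\circ^{(m)}=\bar1\;\bar2\cdots\bar m$ is the longest element and each
reflection lowers the length.  Following \cite{AF1}, its double Schubert
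polynomial is
\[
 \mathfrak{C}_w=\partial_{i_\ell}\cdots\partial_{i_1}\mathbf{Q}_{\triple_m}.
\]
We do not assume that this is independent of the choices; that will be proved
too.

Now let $V$ be a symplectic bundle of rank $2n$ on a nonsingular variety $X$,
over any field.  Let $E=E_1\supset\dots\supset E_n$ and
$F=F_1\supset\dots\supset F_n$ be isotropic flags, where $E_i$ and $F_i$ have
rank $n+1-i$.  For $p_1,q_1\leq n$, the locus $\Omega_\triple$ is given by
\[
 \dim(E_{p_i}\cap F_{q_i})\geq k_i \qquad (1\leq i\leq s).
\]
Polynomials are evaluated in the Chow or cohomology ring of $X$ by
\begin{equation}\label{e.spec}
 Q\mapsto c(V-E-F),\quad x_i\mapsto c_1(E_i/E_{i+1}),\quad
 y_i\mapsto c_1(F_i/F_{i+1}),
\end{equation}
where $E_i=F_i=0$ for $i>n$.

\begin{thm}[Anderson--Fulton]\label{t.C}
{\rm (1)} The substitution \eqref{e.spec} takes $\mathbf{Q}_\triple$ to the class
of $\Omega_\triple$.

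\smallskip
\noindent
{\rm (2)} In $\Gamma[x,y]$ one has $\mathbf{Q}_\triple=\mathfrak{C}_{w(\triple)}$.
\end{thm}

The word ``class'' has the same meaning as in \cite{AF1}.  On the bundle
$\tilde X\to X$ of isotropic flags, with $E_\bullet$ tautological, it is the
fundamental class of the reduced locus.  On $X$ it is the pullback of that class
by the section $E_\bullet$.  Coefficients are integers throughout.

\smallskip

Earlier proofs mostly follow one of three routes.  The first, that of \cite{K}
and \cite{AF1}, resolves the locus, pushes a class down a tower of projective or
quadric bundles, and recognizes the result by a Pfaffian identity of Schur's
kind.  Its most economical form is in \cite{AF2}, where type D still calls for a
class on a quadric bundle and an extension of Schur's identity.  The second,
taken for Grassmannians by Ikeda \cite{I} and Ikeda--Naruse \cite{IN}, identifies
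Schubert classes with factorial $Q$- and $P$-functions.  It relies on Ivanov's
vanishing, Pieri, and Pfaffian theorems for those functions \cite{Iv}.  The third
computes difference operators on Pfaffians, with the theory of double Schubert
polynomials already in hand; see Ikeda--Matsumura \cite{IM} and Tamvakis
\cite{T}.  For orthogonal Grassmannians there is also a proof by the geometric
Satake correspondence \cite{AN}.

The proof given here rests on one observation.  Record the $k$th row of the
matrix by the series $\sum_j c(k)_j\,z^{\lambda_k-j}$.  At a torus-fixed point
this is a rational function of $z$, and a row with no poles makes the Pfaffian
vanish.  The first $k_i$ rows have a common denominator of degree
$\dim(E_{p_i}\cap F_{q_i})$.  If this dimension is less than $k_i$, some
combination of these rows has no poles.  So the Pfaffian vanishes at the fixed
points off the locus, and is therefore a multiple of its class.  The same
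observation determines the multiple, because at the fixed point in the open cell
of the locus the first row has just one pole.

We carry this out on a Grassmannian, for skew and symmetric forms at once, and
obtain the vexillary loci by restricting to an open set.  Part (1) thus uses
only row operations and the Schubert cells of a Grassmannian.  Difference
operators enter only in part (2), where they are needed to define
$\mathfrak{C}_w$.  The orthogonal types require no further algebra.  On the other
hand, we use torus-equivariant classes, which the first route avoids, and we do
not treat the more general loci of \cite{AF2} and \cite{IM}.

Two ideas are borrowed.  Recognizing a Schubert class by its degree and its
vanishing at fixed points is a standard method (\cite{KT}, \cite{FR}).  The
vanishing statement we need is equivalent to Ivanov's, and its two-row case is
also checked in \cite[\S2]{AF1}.  The passage from $V$ to $V\oplus V$ is the
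``diagonal trick'' of \cite{AF1}.  We use it in the form of an open embedding by
graphs, as Singh \cite{S} does in type A; related local isomorphisms in all
classical types are in \cite{AIJK}.  What we believe to be new is the count of
poles that proves Proposition~\ref{p.main} directly from the matrix.

\smallskip

Section 1 contains this computation.  Section 2 deduces Theorem~\ref{t.C}, and
Sections 3 and 4 state and deduce its analogues in types B and D.  The appendix
recalls why it is enough to treat a universal case over $\C$.

\section{Grassmannians revisited; Pfaffians at Fixed Points}

Let $A$ be a commutative ring.  A {\bf row} is a pair $\rho=(\phi,a)$, where
$a\in A$ and $\phi=\sum\phi_jz^j$ is a series in $A((z^{-1}))$.  Rational
functions are always expanded in this ring.  (The entry $a$ will be zero in type
C.)  Pair two rows by
\[
 [(\phi,a),(\psi,b)]=(\phi_0-a)(\psi_0+b)+2\sum_{j>0}(-1)^j\phi_{-j}\psi_j .
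\]
For $r$ even, let $\Pf(\rho_1,\dots,\rho_r)$ be the Pfaffian of the alternating
matrix with entries $[\rho_k,\rho_l]$ above the diagonal.  For $r$ odd, let it be
$\Pf(\one,\rho_1,\dots,\rho_r)$, where $\one=(1,0)$.  In both cases it is linear
in each row.

Suppose $Q(z)=1+Q_1z^{-1}+Q_2z^{-2}+\cdots$ satisfies $Q(z)Q(-z)=1$.  We regard a
polynomial $f\in A[z]$ as the row $(fQ,f(0))$, and write $\Pf(f_1,\dots,f_r)$
accordingly.

\begin{lemma}\label{l.alt}
$\Pf(f_1,\dots,f_r)$ is an alternating multilinear function of the polynomials
$f_1,\dots,f_r$.
\end{lemma}

\begin{proof}
It suffices to see that $[f,f]=0$.  With $\phi=fQ$, the element $[f,f]+f(0)^2$ is
the constant term of $\phi(z)\phi(-z)=f(z)f(-z)$, which is $f(0)^2$.
\end{proof}

\begin{lemma}\label{l.poly}
If $\rho_1=(\phi,a)$ and $\phi$ is a polynomial, then
\[
 \Pf(\rho_1,\dots,\rho_r)=\bigl(\phi(0)-(-1)^ra\bigr)\Pf(\rho_2,\dots,\rho_r).
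\]
\end{lemma}

\begin{proof}
For every row $\rho$ we have $[\rho_1,\rho]=(\phi(0)-a)[\one,\rho]$.  This proves
the lemma for $r$ even.  For $r$ odd, subtract $\phi(0)-a$ times the row and
column of $\one$ from those of $\rho_1$.  The only entry left in the column of
$\rho_1$ is $[\one,\rho_1]=\phi(0)+a$, and we expand along that column.
\end{proof}

Let $U$ be a complex vector space of dimension $2N$ with a nondegenerate form.
Put $\epsilon=1$ if the form is skew, and $\epsilon=0$ if it is symmetric.
Choose a basis $u_{\pm1},\dots,u_{\pm N}$ in which $u_i$ pairs nontrivially only
with $u_{-i}$.  The diagonal torus acts on $u_{\pm i}$ with weight $\pm t_i$.
Let $L_j$ be the span of $u_j,\dots,u_N$.

Let $Y$ be the variety of maximal isotropic subspaces $D\subset U$.  When
$\epsilon=0$ it has two components, distinguished by the parity of
$\dim(D\cap L_1)$.  Its fixed points $D_J$ correspond to subsets
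$J=\{j_1>\dots>j_r\}$ of $\{1,\dots,N\}$, with $D_J$ spanned by the $u_i$ for
$i\in J$ and the $u_{-i}$ for $i\notin J$.  The weights of $D_J$ are thus
\[
 \xi_i=t_i \quad (i\in J), \qquad \xi_i=-t_i \quad (i\notin J).
\]
We use the following standard facts (\cite{FP}, \cite{AF3}).

The orbits of the Borel group fixing $L_\bullet$ are cells, one through each
$D_J$.  On the cell through $D_J$ one has $\dim(D\cap L_{j_k})=k$.  Its closure
is
\[
 Y_J=\{D \mid \dim(D\cap L_{j_k})\geq k \text{ for } 1\leq k\leq r\},
\]
taken in the component of parity $r$ if $\epsilon=0$.  The classes $[Y_J]$ are a
basis over $\Z[t]$ for the equivariant Chow ring of $Y$.

The tangent space at $D_J$ is $\operatorname{Sym}^2D_J^*$ or $\bigwedge^2D_J^*$,
with weights $-\xi_i-\xi_j$ for $i<j+\epsilon$.  Those tangent to the cell are
the roots of the Borel group, namely those with $j\notin J$.  Hence $Y_J$ has
codimension $\sum_{j\in J}(j-1+\epsilon)$, and $[Y_J]$ restricts at $D_J$ to the
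product of the normal weights,
\begin{equation}\label{e.nu}
 \nu_J=\prod_{j\in J}\;\prod_{i<j+\epsilon}(-\xi_i-\xi_j)\neq0 .
\end{equation}

Take $Q=c(U-L_1-D)$, with $D$ the tautological bundle.  Since
$Q=c(L_1^*)/c(D)=c(D^*)/c(L_1)$, it satisfies $Q\cdot Q^*=1$.  Set
\[
 h_j(z)=z^\epsilon\prod_{i<j}(z+t_i).
\]

\begin{proposition}\label{p.main}
On the component of $Y$ containing $Y_J$,
\[
 \Pf(h_{j_1},\dots,h_{j_r})=2^{(1-\epsilon)r}\,[Y_J].
\]
\end{proposition}

\begin{proof}
Call the left side $\Pf_J$.  It is homogeneous, of degree equal to the
codimension of $Y_J$.  At a fixed point $D_I$ we have
\[
 Q(z)=\prod_{i\in I}\frac{z-t_i}{z+t_i}.
\]
So the poles of $h_jQ$ are simple, and they lie among the points $-t_i$ with
$i\in I$ and $i\geq j$.  There are $\dim(D_I\cap L_j)$ such points.

\smallskip
\emph{Step 1: $\Pf_J$ vanishes at the fixed points $D_I$ of this component that
lie outside $Y_J$.}  For some $k$ we have $\dim(D_I\cap L_{j_k})<k$.  Then the
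$k$ functions $h_{j_1}Q,\dots,h_{j_k}Q$ have fewer than $k$ poles among them.  So
there is a nontrivial combination $f$ of $h_{j_1},\dots,h_{j_k}$, over the field
$\Q(t_1,\dots,t_N)$, for which all the residues of $fQ$ vanish.  This makes $fQ$
a polynomial.  Its value at $0$ is $(-1)^{|I|}f(0)$.  That equals $(-1)^rf(0)$,
because $f(0)=0$ if $\epsilon=1$, while $|I|\equiv r \pmod 2$ if $\epsilon=0$.
By Lemma~\ref{l.alt}, $\Pf_J$ is a multiple of a Pfaffian with first row $f$, and
this is zero by Lemma~\ref{l.poly}.

\smallskip
\emph{Step 2: $\Pf_J=m_J[Y_J]$ for an integer $m_J$.}  Write
$\Pf_J=\sum a_I[Y_I]$.  If some $Y_I$ with $a_I\neq0$ is not contained in $Y_J$,
choose one of largest dimension.  Then $D_I$ lies neither in $Y_J$ nor in any
other Schubert variety occurring in the sum.  So $\Pf_J$ restricts at $D_I$ to
$a_I\nu_I\neq0$, contrary to Step 1.  Thus only subvarieties of $Y_J$ occur, and
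by degree only $Y_J$ does.

\smallskip
\emph{Step 3: $m_J=2^{(1-\epsilon)r}$.}  This is clear for $r=0$.  For $r>0$, put
$J'=J\smallsetminus\{j_1\}$ and $t=t_{j_1}$, and restrict to $D_J$.  The first
row is $(\phi,h_{j_1}(0))$, where
\[
 \phi=\eta(z)\,\frac{z-t}{z+t}, \qquad
 \eta(z)=z^\epsilon\prod_{i<j_1}(z-\xi_i).
\]
By \eqref{e.nu}, $\nu_J=2^\epsilon\,\eta(-t)\,\nu_{J'}$.  Comparing residues at
$z=-t$, we see that
\[
 \phi-2\eta(-t)\,\frac{z}{z+t}
\]
is a polynomial.  Its value at $0$ is $-\eta(0)=(-1)^rh_{j_1}(0)$.  So by
Lemma~\ref{l.poly} we may replace the first row by $2\eta(-t)\rho$, where
$\rho=(z/(z+t),0)$.  Cancelling $\eta(-t)$ from the equation of Step 2 leaves
\[
 2\Pf(\rho,h_{j_2},\dots,h_{j_r})=2^\epsilon\,m_J\,\nu_{J'}
\]
in $\Z[t_1,\dots,t_N]$.  Now set $t=0$.  This does not affect $\nu_{J'}$ or
$h_{j_2},\dots,h_{j_r}$.  It turns $\rho$ into $\one$, and the value of $Q$ at
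$D_J$ into its value at $D_{J'}$.  By Lemma~\ref{l.poly} the left side becomes
twice the value of $\Pf_{J'}$ at $D_{J'}$, that is, $2m_{J'}\nu_{J'}$.  Hence
$m_J=2^{1-\epsilon}m_{J'}$.
\end{proof}

The proposition remains true for $j_1>N$, if we put $L_j=0$ and $t_j=0$ for
$j>N$, and work on the component of parity $r$ when $\epsilon=0$.  In that case
$Y_J$ is empty, and Steps 1 and 2 show that $\Pf_J=0$.

\section{Type C, Skew Forms}

By the appendix, it suffices to prove part (1) of Theorem~\ref{t.C} in the
following universal case.  Let $V$ be a symplectic vector space with standard
basis $e_{\pm1},\dots,e_{\pm n}$, and let $E_p$ be the span of $e_p,\dots,e_n$.
Let $G=Sp(V)$, let $B$ be the stabilizer of $E_\bullet$, and let $T\subset B$ be
the diagonal torus.  On $G$ we have the constant flag $E_\bullet$, and the flag
$F_\bullet$ whose value at $g$ is $gE_\bullet$.  Both are equivariant for the
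action $(b,b')\cdot g=bgb'^{-1}$ of $B\times B$.  We work in
\[
 H_n=A^*_{B\times B}(G)=A^*_{T\times T}(G)=A^*_T(G/B),
\]
where the $x_i$ and $y_i$ become the characters of the two copies of $T$.

\begin{proof}[Proof of Theorem~\ref{t.C}(1)]
With $i$ the least index such that $k\leq k_i$, set
\begin{equation}\label{e.f}
 f_k=z^{1+k_i-k}\prod_{j<p_i}(z+x_j)\prod_{j<q_i}(z+y_j).
\end{equation}
Then $f_kQ=\sum_j c(k)_j\,z^{\lambda_k-j}$ and $f_k(0)=0$, so by definition
$\mathbf{Q}_\triple=\Pf(f_1,\dots,f_r)$.

Give $U=V\oplus V$ the difference of the forms on its two summands.  The graph
$\Delta_g=\{(gv,v)\}$ of a linear map $g$ is isotropic exactly when $g$ is an
isometry.  So $g\mapsto\Delta_g$ identifies $G$, equivariantly for $T\times T$,
with the open set of subspaces in $Y$ that project isomorphically to the second
summand.  Over this open set, $g$ identifies the second summand and its flag with
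$V$ and $F_\bullet$, and $D\cong V$.  Therefore
\[
 c(U-(E\oplus E)-D)=c(V-E-F), \qquad
 \Delta_g\cap(E_p\oplus E_q)\cong E_p\cap F_q .
\]

The spaces $E_{p_i}\oplus E_{q_i}$ form a chain of coordinate subspaces of
$L_1=E\oplus E$.  We can therefore order the basis so that
$L_{\lambda_{k_i}}=E_{p_i}\oplus E_{q_i}$ for all $i$.  The $t$'s are then the
$x$'s and $y$'s in some order, and $h_{\lambda_{k_i}}=f_{k_i}$.  Take
$J=\{\lambda_1,\dots,\lambda_r\}$.

Let $k_{i-1}<k\leq k_i$, with $k_0=0$.  Since $L_{\lambda_k}$ has codimension at
most $k_i-k$ in $L_{\lambda_{k_i}}$, the $k$th condition defining $Y_J$ follows
from the $k_i$th.  Hence
\begin{equation}\label{e.open}
 \Omega_\triple=Y_J\cap G .
\end{equation}
Likewise $h_{\lambda_k}$ is $f_{k_i}$ times a monic polynomial of degree $k_i-k$,
so it is $f_k$ plus a combination of $f_{k+1},\dots,f_{k_i}$.  By
Lemma~\ref{l.alt},
\[
 \Pf(h_{\lambda_1},\dots,h_{\lambda_r})=\Pf(f_1,\dots,f_r)
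\]
on $G$.  The assertion is now the restriction of Proposition~\ref{p.main} to the
open set $G$.
\end{proof}

For part (2) we recall the Schubert classes in $H_n$.  Given $w\in W_n$, let
$g_w\in G$ send each $e_{-w(a)}$ to a multiple of $e_a$.  The group $G$ is the
disjoint union of the cells $Bg_wB$, and on such a cell
\[
 \dim(E_p\cap F_q)=\#\{a\geq p\mid -w(a)\geq q\}.
\]
The closure $\Omega_w$ of this cell has codimension $\ell(w)$, and the classes
$[\Omega_w]$ are a basis of $H_n$ over $\Z[x_1,\dots,x_n]$.  Left multiplication
by the normalizer of $T$ makes $W_n$ act on $H_n$, by signed permutations on the
$x$'s and trivially on the $y$'s.  The formula of Bernstein--Gelfand--Gelfand and
Demazure, in its equivariant form (\cite[\S6]{Br}, \cite{AF3}), is
\begin{equation}\label{e.bgg}
 [\Omega_w]-s_i[\Omega_w]=\alpha_i\,[\Omega_{ws_i}]
 \qquad\text{if }\ell(ws_i)<\ell(w).
\end{equation}

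\begin{lemma}\label{l.w}
There is a unique shortest signed permutation $w(\triple)$ satisfying
\eqref{e.w}.  Its length is $|\lambda|=\sum\lambda_k$, and
$\Omega_\triple=\Omega_{w(\triple)}$ for all large $n$.
\end{lemma}

\begin{proof}
For large $n$ the locus $\Omega_\triple$ contains the identity of $G$.  By
\eqref{e.open} it is then irreducible of codimension $|\lambda|$, and its
defining inequalities are equalities on a dense open subset.  Being closed and
stable under $B\times B$, it is $\Omega_w$ for some $w$ of length $|\lambda|$
satisfying \eqref{e.w}.  Any other solution of \eqref{e.w} in $W_n$ has its cell
inside $\Omega_w$, and so is longer.  This holds for all large $n$, and neither
\eqref{e.w} nor the length depends on $n$.
\end{proof}

\begin{lemma}\label{l.inj}
A nonzero element of $\Gamma[x,y]$ has nonzero image in $H_n$ for all large $n$.
\end{lemma}

\begin{proof}
Say it involves only $x_a$ and $y_a$ with $a\leq m$.  Restrict to the cell of
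\[
 v=(m+1,\dots,2m,\;1,\dots,m,\;\bar{2m+1},\dots,\bar n),
\]
whose equivariant Chow ring is $\Z[y_1,\dots,y_n]$.  There $x_a=-y_{m+a}$ for
$a\leq m$, and $Q=\prod_{b>2m}(1-y_b)/(1+y_b)$.  So the $x$'s, the $y$'s, and $Q$
involve three disjoint sets of variables.  It remains to recall that
$Q\mapsto\prod_b(1-y_b)/(1+y_b)$, in infinitely many variables, embeds $\Gamma$
in the ring of symmetric functions \cite[III.8]{Mac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}(2)]
The map $\Gamma[x,y]\to H_n$ sends $Q$ to $\prod_{i\leq n}(1-x_i)/(1+y_i)$, so it
commutes with $s_0,\dots,s_{n-1}$.  Take $n$ large.  By part (1) and
Lemma~\ref{l.w}, it sends each $\mathbf{Q}_\triple$ to $[\Omega_{w(\triple)}]$.
In particular it sends $\mathbf{Q}_{\triple_m}$ to the class of
$\Omega_{w_\circ^{(m)}}$, since $w_\circ^{(m)}$ satisfies \eqref{e.w} for
$\triple_m$ and has length $m^2=|\lambda|$.  The $\alpha_i$ are not zero divisors
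in $H_n$, so \eqref{e.bgg} shows that it sends $\mathfrak{C}_w$ to $[\Omega_w]$,
whatever choices were made in defining $\mathfrak{C}_w$.  By Lemma~\ref{l.inj},
$\mathfrak{C}_w$ is independent of those choices, and
$\mathfrak{C}_{w(\triple)}=\mathbf{Q}_\triple$.
\end{proof}

The last proof also gives the property that characterizes the polynomials of
\cite{IMN}, up to their conventions for the variables.

\begin{cor*}
For every $w$, the polynomial $\mathfrak{C}_w$ is the unique element of
$\Gamma[x,y]$ that represents $[\Omega_w]$ for all large $n$.
\end{cor*}

\section{Type B, Quadratic Forms of Odd Rank}

Let $\Gamma'\subset\Gamma[\frac12]$ be the ring generated by the elements
$P_k=\frac12Q_k$, for $k\geq1$.  For a row $(\phi,a)=(fQ,f(0))$ over
$\Gamma'[x,y]$, the elements $\phi_0\pm a$, and $\phi_{-j}$ for $j>0$, are
divisible by $2$.  So $\Pf(f_1,\dots,f_r)$ is divisible by $2^r$.  Triples and
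their signed permutations are those of type C, and
\[
 \mathbf{P}_\triple=2^{-r}\mathbf{Q}_\triple\in\Gamma'[x,y].
\]
The polynomials $\mathfrak{B}_w$ are obtained from $\mathbf{P}_{\triple_m}$ by
difference operators as before, now with $\alpha_0=-x_1$.

The bundle $V$ has rank $2n+1$ and a nondegenerate quadratic form.  The flags and
the loci $\Omega_\triple$ are as in type C.  The line bundle
$M=E^\perp/E\cong\det V$ has trivial square.  We tensor $V$ and its flags by $M$,
which leaves the loci unchanged and makes the structure group $SO_{2n+1}$, and we
then use the substitution \eqref{e.spec}.\footnote{This changes the substitution
of \cite{AF1} only by $2$-torsion, and not at all if $\det V$ is trivial.  With
integer coefficients the normalization is forced.  The triples $(1,1,1)$ and
$(1,2,1)$ have polynomials $P_1$ and $P_1^2+x_1P_1$.  On a flag bundle $P_1$ is
part of a basis over the base, so these formulas cannot hold with both $x_1$ and
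$x_1+c_1(M)$ unless $c_1(M)=0$.}

For $k>0$ the class $c_k(V-E-F)$ is divisible by $2$, in both orthogonal types
\cite{EG1}.  Its half is unique in the universal ring $H_n$, which has no
torsion, and $P_k$ is sent to the pullback of that half.  (The divisibility also
follows by induction on $k$ from Proposition~\ref{p.main}, taking $J=\{k+1\}$ or
$\{k+1,1\}$ according to the component.)

\begin{thm}[Anderson--Fulton]\label{t.B}
{\rm (1)} This substitution takes $\mathbf{P}_\triple$ to the class of
$\Omega_\triple$.

\smallskip
\noindent
{\rm (2)} In $\Gamma'[x,y]$ one has $\mathbf{P}_\triple=\mathfrak{B}_{w(\triple)}$.
\end{thm}

\begin{proof}
In the universal case $G=SO(V)$, and $V$ has one more basis vector $e_0$, of
weight zero.  The space $U=V\oplus V$ has even dimension, and graphs again embed
$G$ as an open subset of $Y$, now with $\epsilon=0$ and $N=2n+1$.

Put $L_2=E\oplus E$.  It lies in two maximal isotropic subspaces, one from each
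family, obtained by adjoining $(e_0,e_0)$ or $(e_0,-e_0)$.  Since $G$ is
connected, we may take for $L_1$ the one with
$\dim(\Delta_g\cap L_1)\equiv r\pmod 2$ for all $g$.  The character $t_1$ is
trivial on $T\times T$.  So $c(U-L_1-D)$ restricts to $c(V-E-F)$, and the factor
$z+t_1$ of $h_j$ supplies the extra factor $z$ in \eqref{e.f}.  Ordering the rest
of the basis as in Section 2, we get
\[
 L_{\lambda_{k_i}+1}=E_{p_i}\oplus E_{q_i},\qquad h_{\lambda_{k_i}+1}=f_{k_i}.
\]
With $J=\{\lambda_1+1,\dots,\lambda_r+1\}$, the argument of Section 2 gives
$\Omega_\triple=Y_J\cap G$ and $\mathbf{Q}_\triple=2^r[\Omega_\triple]$ in $H_n$.
Dividing by $2^r$ proves (1).  Formula \eqref{e.bgg} holds with the new
$\alpha_0$, and the proofs of Lemma~\ref{l.w}, Lemma~\ref{l.inj}, and part (2)
are unchanged.
\end{proof}

\section{Type D, Quadratic Forms of Even Rank}

In a triple of type D the $p_i$ and $q_i$ may be zero, and $(*)$ is required as
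before.  With $i$ the least index such that $k\leq k_i$, put
\[
 \lambda_k=p_i+q_i+k_i-k,\qquad
 c(k)=\prod_{j\leq p_i}(1+x_j)\prod_{j\leq q_i}(1+y_j),
\]
and $d(k)=Q\cdot c(k)$.  The polynomial $\mathbf{R}_\triple$ is $2^{-r}$ times
the Pfaffian with entries
\[
 \bigl(d(k)_{\lambda_k}-c(k)_{\lambda_k}\bigr)
 \bigl(d(l)_{\lambda_l}+c(l)_{\lambda_l}\bigr)
 +2\sum_{j=1}^{\lambda_l}(-1)^jd(k)_{\lambda_k+j}\,d(l)_{\lambda_l-j},
\]
bordered by the elements $d(l)_{\lambda_l}+c(l)_{\lambda_l}$ when $r$ is odd.  In
the language of Section 1, $\mathbf{R}_\triple=2^{-r}\Pf(f_1,\dots,f_r)$, where
now
\begin{equation}\label{e.fD}
 f_k=z^{k_i-k}\prod_{j\leq p_i}(z+x_j)\prod_{j\leq q_i}(z+y_j).
\end{equation}
Indeed, $f_kQ=\sum_jd(k)_j\,z^{\lambda_k-j}$ and $f_k(0)=c(k)_{\lambda_k}$.

The length of a signed permutation is now the number of pairs $a<b$ with
$w(a)>w(b)$, plus the number with $w(a)+w(b)<0$.  Among the $w$ whose number of
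barred values has the parity of $r$, let $w(\triple)$ be the shortest with
$\#\{a>p_i\mid-w(a)>q_i\}=k_i$ for all $i$.  The reflection $s_0$ is replaced by
$s_{\hat1}=s_0s_1s_0$, with $\alpha_{\hat1}=-x_1-x_2$.  Each parity has its
longest element in $W_m$, of length $m(m-1)$; these are $1\;\bar2\cdots\bar m$
and $\bar1\;\bar2\cdots\bar m$.  Their triples have $k_i=i$ and $p_i=q_i=m-i$,
for $i\leq m-1$ and $i\leq m$ respectively.  The polynomials $\mathfrak{D}_w$ are
obtained from these two $\mathbf{R}_\triple$ by difference operators.

The bundle $V$ has rank $2n$ and a nondegenerate quadratic form.  The isotropic
flags are $E=E_0\supset E_1\supset\cdots$ and $F=F_0\supset F_1\supset\cdots$,
with $E_i$ and $F_i$ of rank $n-i$, and we require
$\dim(E\cap F)\equiv r\pmod2$.  We substitute $c(V-E-F)$ for $Q$, with halves as
in Section 3, and put $x_i=c_1(E_{i-1}/E_i)$ and $y_i=c_1(F_{i-1}/F_i)$.  On the
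flag bundle, $\Omega_\triple$ is the closure of the locus where
$\dim(E_{p_i}\cap F_{q_i})=k_i$ for all $i$.

\begin{thm}[Anderson--Fulton]\label{t.D}
{\rm (1)} This substitution takes $\mathbf{R}_\triple$ to the class of
$\Omega_\triple$.

\smallskip
\noindent
{\rm (2)} In $\Gamma'[x,y]$ one has $\mathbf{R}_\triple=\mathfrak{D}_{w(\triple)}$.
\end{thm}

\begin{proof}
In the universal case, let $G$ be the component of $O(V)$ on which
$\dim(E\cap gE)\equiv r$.  With $L_1=E\oplus E$, graphs embed $G$ as an open
subset of the component of $Y$ of parity $r$.  Order the basis so that
$L_{\lambda_{k_i}+1}=E_{p_i}\oplus E_{q_i}$, whence
$h_{\lambda_{k_i}+1}=f_{k_i}$, and take $J=\{\lambda_1+1,\dots,\lambda_r+1\}$.
As in Section 2, $Y_J\cap G$ is the locus where
$\dim(E_{p_i}\cap F_{q_i})\geq k_i$ for all $i$.  Equalities hold on a dense
subset, so this locus is $\Omega_\triple$.  Lemma~\ref{l.alt} and
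Proposition~\ref{p.main} give $\Pf(f_1,\dots,f_r)=2^r[\Omega_\triple]$, which
proves (1).

Part (2) follows as in Section 2, with two adjustments for parity.  In
Lemma~\ref{l.w}, the locus is nonempty for large $n$ because it contains the cell
of $1\;\bar2\cdots\bar n$ or of $\bar1\;\bar2\cdots\bar n$.  In
Lemma~\ref{l.inj}, and in its application, we take $n\equiv r\pmod 2$, so that
the cell of $v$ lies in $G$.
\end{proof}

\begin{rmk*}
Let $\triple(+)$ be the type C triple obtained by adding $1$ to each $p_i$ and
$q_i$, and let $\mu(+)$ be obtained by adding $1$ to each part of $\mu$.
Anderson and Fulton ask for a direct reason why the coefficient of the Schur
function $P_\mu$ in $\mathbf{R}_\triple$ equals that of $Q_{\mu(+)}$ in
$\mathbf{Q}_{\triple(+)}$.  Lemma~\ref{l.alt} gives one.  With $f_k$ as in
\eqref{e.fD} and $\mu_1>\dots>\mu_r\geq0$, we have
\begin{align*}
 \mathbf{R}_\triple&=2^{-r}\Pf(f_1,\dots,f_r), &
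 P_\mu&=2^{-r}\Pf(z^{\mu_1},\dots,z^{\mu_r}),\\
 \mathbf{Q}_{\triple(+)}&=\Pf(zf_1,\dots,zf_r), &
 Q_{\mu(+)}&=\Pf(z^{\mu_1+1},\dots,z^{\mu_r+1}).
\end{align*}
So both coefficients are the determinant whose $(k,l)$ entry is the coefficient
of $z^{\mu_l}$ in $f_k$.  (Compare the determinantal expansions in \cite{Iv}.)
\end{rmk*}

\section*{Appendix on the Universal Case}

The reductions recalled here are standard, and involve no Pfaffians.

Given $V$, $E_\bullet$, and $F_\bullet$ on $X$, consider pairs $(\beta,\gamma)$
of isometries from the standard space to a fiber of $V$, carrying the standard
flag to $E_\bullet$ and to $F_\bullet$ respectively.  In type B we require them
to preserve orientation.  These pairs form a principal $B\times B$-bundle
$Z\to X$, and $(\beta,\gamma)\mapsto\beta^{-1}\gamma$ is an equivariant map
$Z\to G$.  By \cite{EG2} it induces a ring homomorphism
\[
 H_n=A^*_{B\times B}(G)\longrightarrow A^*_{B\times B}(Z)=A^*(X).
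\]
This respects the Chern classes of $V$ and of the two flags, and it commutes with
pullback in $X$.

On the flag bundle $\tilde X$ the isometry $\beta$ is unconstrained, apart from
the choice of component.  So there $Z$ is a product with factor $G$, and $Z\to G$
is the projection.  Hence $[\Omega_\triple]\in H_n$ maps to the fundamental class
of the reduced locus on $\tilde X$, and to its pullback on $X$.  The formulas in
cohomology follow by the cycle map.  When the locus on $X$ has the expected
codimension, this pullback is the cycle of the inverse image scheme, since
Schubert varieties are Cohen--Macaulay \cite{R}.

Finally, for a split group, the ring $H_n$ with its elements $x_i$, $y_i$, and
$[\Omega_w]$ depends only on the root datum, and so do the inclusions among the
$\Omega_w$ (\cite{D}, \cite[\S6]{Br}).  The locus $\Omega_\triple$ is a union of
cells indexed by the same signed permutations over every field.  So the universal
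formulas over $\C$ imply those over any field, including fields of characteristic
$2$.

\end{document}
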